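\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{A.\arabic{alem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\pa}{\partial}
\newcommand{\bt}{\bar\tau}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\with}{\quad\hbox{with}\quad}
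\newcommand{\andf}{\quad\hbox{and}\quad}

\begin{document}

\title[Expanding solutions of the Euler--Poisson system]{Global expanding solutions of the compressible Euler--Poisson system: the planar case and arbitrary adiabatic exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic Euler system with Poisson or Helmholtz coupling in $\R^d$, for a small density and an expanding initial velocity. Global smooth solutions are constructed for every adiabatic exponent $\gamma>1$ and every Sobolev index $s>1+d/2$. The result holds in all dimensions for the repulsive Poisson coupling, for $d\geq3$ for the attractive one (it is false if $d\leq2$), and for $d\geq2$ for the Helmholtz coupling. The main new case is the repulsive Poisson coupling in the plane, where the force has long range. There we also prove, with no symmetry assumption, that the density converges after rescaling to a uniform disc, whose radius grows like $t\sqrt{\log t}$.
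\end{abstract}
\maketitle

\section{Introduction}

A cloud of electrons and a gaseous star are both compressible fluids driven by a field that they generate themselves. If viscosity is neglected and the pressure is polytropic, the density $\vr\geq0$, the velocity $u$ and the potential $\phi$ obey
\begin{equation}\label{eq:phys}
\left\{\begin{array}{l}
\pa_t\vr+\dv(\vr u)=0,\\[.5ex]
\pa_t(\vr u)+\dv(\vr u\otimes u)+\nabla(A\vr^\gamma)=\kappa\vr\nabla\phi,\\[.5ex]
\Delta\phi-\mu^2\phi=4\pi G\vr
\end{array}\right.
\end{equation}
in $\R_+\times\R^d$, where $A,G>0$, $\gamma>1$ and $\mu\geq0$. The force is repulsive if $\kappa>0$ (electrons) and attractive if $\kappa<0$ (stars). One speaks of Poisson coupling if $\mu=0$ and of Helmholtz coupling if $\mu>0$. The repulsive Poisson system with $d=2$ describes the cross-section of an unconfined charged beam.

We are interested in densities that tend to zero at infinity and may vanish. Makino \cite{Ma} found a symmetrization that tolerates vacuum, and the local theory was developed from it in \cite{ga,be,BK}, among other works. Smooth solutions may break down in finite time \cite{MP}. For the Euler system without coupling, however, Serre and Grassin \cite{S,GS,G2} proved global existence when the density is small and the initial velocity makes the particles move apart. The velocity then stays close to a solution $v$ of the Burgers equation.

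Blanc, Danchin, Ducomet and Ne\v casov\'a \cite{BDDN} extended that result to \eqref{eq:phys}, in Sobolev spaces $H^s$ with $s>1+d/2$. For the Poisson coupling they require $d\geq3$, $\gamma<\min(\frac53,1+\frac4{d-1})$ and
\begin{equation}\label{eq:old}
s<\frac32+\frac2{\gamma-1}\qquad\hbox{unless}\quad\frac2{\gamma-1}\quad\hbox{is an integer,}
\end{equation}
and they treat the Helmholtz coupling for $d\geq2$ under conditions of the same kind. Danchin and Ducomet \cite{DD1,DD2} then enlarged the class of data and considered Riesz forces $\nabla(-\Delta)^{-\sigma/2}\vr$. Choi, Jung and Lee \cite{CJL} covered the whole range $0<\sigma<\min(d,2)$ and noted that their argument extends to $\sigma=2$. The bound $\gamma<5/3$ is absent from \cite[Theorem 1.2 and Remark 1.2]{CJL}, but \eqref{eq:old} remains, and it excludes every $\gamma>3$ in dimension three. For the related free boundary problem with physical vacuum in $\R^3$, global expanding solutions were obtained in \cite{HJ,PHJ} for restricted sets of exponents $\gamma$.

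In all these global results, the field is a perturbation of a motion at constant speed. This is not so for the Poisson coupling in the plane. A cloud of size $t$ creates a force of order $1/t$, which is not integrable in time, however small the mass. The resulting expansion scale $t\sqrt{\log t}$ appears in the dispersion estimates of Dolbeault and Rein \cite{DR}, and radial pressureless flows have been studied by ODE methods (see \cite{ELT,Tan}). We know of no global existence theorem for an open set of smooth planar data of finite mass.

The purpose of this paper is to prove such a theorem and to describe the solutions for large time. We also remove the upper bounds on $\gamma$ and $s$, both for the Poisson coupling with $d\geq3$ and for the Helmholtz coupling with $d\geq2$. For the Poisson coupling, this determines exactly the dimensions and signs for which the Serre--Grassin theorem persists.
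\medbreak
The results are stated in Section \ref{s:main}. Section \ref{s:est} contains the a priori estimates, the central one being in Subsection \ref{ss:plane}. Existence and uniqueness are proved in Section \ref{s:exist}, and the large time behaviour in Section \ref{s:asymp}. The Appendix gathers the linear estimates.
\medbreak
We write $A\lesssim B$ for $A\leq CB$. Unless otherwise stated, $C$ depends only on $d,\gamma,s,\mu$ and the reference velocity $v_0$. In $L^\infty$ and H\"older norms, matrices are measured with the Euclidean operator norm. The $C^\alpha$ seminorm is denoted by $[\,\cdot\,]_\alpha$.

\section{Main results}\label{s:main}

Set $k:=4\pi G\kappa$, which we assume nonzero, and introduce Makino's variable
$$\rho:=\frac{\sqrt{A\gamma}}{\theta}\,\vr^\theta\with\theta:=\frac{\gamma-1}2.$$
As in \cite{Ma,BDDN}, the velocity equation is imposed in the vacuum region too, so that \eqref{eq:phys} is understood as
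$$
\left\{\begin{array}{l}
\pa_t\vr+\dv(\vr u)=0,\\[.5ex]
\pa_tu+u\cdot\nabla u+\theta\rho\nabla\rho=k\nabla(\Delta-\mu^2)^{-1}\vr,\\[.5ex]
(\vr,u)|_{t=0}=(\vr_0,u_0).
\end{array}\right.\leqno(EP)
$$
Here $\nabla\Delta^{-1}$ is the convolution with $\cK(x):=x/(|\mathbb S^{d-1}|\,|x|^d)$. For $s>1+d/2$ we use the spaces
$$E^{s+1}:=\{z:\ Dz\in L^\infty,\ D^2z\in H^{s-1}\},\qquad Z^s:=\{z\in L^\infty:\ Dz\in H^{s-1}\},$$
$$\cN:=H^{s-1}\cap L^1\ \hbox{ if }\mu=0\hbox{ and }d\leq2,\qquad \cN:=H^{s-1}\ \hbox{ otherwise.}$$
The space $Z^s$ replaces $H^s$ for the velocity because, for $d\leq2$, the Poisson field of a nonzero mass is not in $L^2$. The reference flow is given by the following result, which is contained in \cite[Proposition 2.1]{BDDN} and goes back to \cite{GS,G2} for integer $s$.

\begin{prop}\label{p:Burgers}
Let $s>1+d/2$ and let $v_0\in E^{s+1}$ satisfy
$$\inf_{x\in\R^d}{\rm dist}\bigl({\rm Sp}\,Dv_0(x),\R_-\bigr)>0.\leqno\mathbf{(H0)}$$
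The equation $\pa_tv+v\cdot\nabla v=0$ has a global classical solution with $v|_{t=0}=v_0$. Moreover $Dv=(1+t)^{-1}\Id+(1+t)^{-2}K$, where $K$ is bounded on $\R_+\times\R^d$ and $\|K(t)\|_{\dot H^\sigma}\lesssim(1+t)^{d/2-\sigma}$ for $1\leq\sigma\leq s$.
\end{prop}

By a \emph{regular solution} on a time interval $I$ we mean a solution of $(EP)$ with $\vr\geq0$ and
$$\rho\in\cC(I;H^s),\quad\vr\in\cC(I;\cN),\quad u-v\in L^\infty_{loc}(I;Z^s),\quad D(u-v)\in\cC(I;H^{s-1}).$$
The functions $\rho$ and $u$ are then of class $C^1$ in $(t,x)$.

\begin{thm}\label{t:main}
Let $\gamma>1$ and $s>1+d/2$ be arbitrary, and let $v_0\in E^{s+1}$ satisfy $\mathbf{(H0)}$. Consider one of the following cases:
\begin{itemize}
\item repulsive Poisson coupling: $\mu=0$, $k>0$ and $d\geq1$;
\item attractive Poisson coupling: $\mu=0$, $k<0$ and $d\geq3$;
\item Helmholtz coupling of either sign: $\mu>0$ and $d\geq2$.
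\end{itemize}
There exists $\ep_0=\ep_0(d,\gamma,s,\mu,v_0)>0$ such that, if $\vr_0\geq0$ and
\begin{equation}\label{eq:small}
\ep:=\|\rho_0\|_{H^s}+|k|\,\|\vr_0\|_{\cN}+\|u_0-v_0\|_{Z^s}\leq\ep_0,
\end{equation}
then $(EP)$ has a unique regular solution on $\R_+$.

Suppose in addition that $u_0-v_0\in L^2$, and either that $\mu>0$, or that $d\geq3$ and $\vr_0\in L^{2d/(d+2)}$. Then $u-v\in\cC(\R_+;H^s)$.
\end{thm}

\begin{rem}
If $1/\theta$ is an integer, or if $1/\theta>1$ and $s<\frac32+\frac1\theta$, then $\|\,|f|^{1/\theta}\|_{H^{s-1}}\lesssim\|f\|_{H^s}^{1/\theta}$ for $f\geq0$ (see \cite{Kateb} for the second case). Hence, in the ranges of \cite{BDDN}, the smallness of $\vr_0$ follows from that of $\rho_0$, and Theorem \ref{t:main} contains the Poisson and Helmholtz cases of \cite[Theorem 2.1]{BDDN}. In general, $\vr_0\in\cN$ is a separate assumption. It ensures that the initial force has the same regularity as the velocity. Small Gaussian densities, for instance, are admissible for all $\gamma$ and $s$.
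\end{rem}

\begin{rem}
The threshold $\ep_0$ does not depend on $A$ or $k$. If $(\vr,u)$ solves $(EP)$, then $(\vr,\lambda^{-1}u)(t/\lambda,x)$ solves it with constants $A/\lambda^2$ and $k/\lambda^2$. Therefore any density with $\rho_0\in H^s$ and $\vr_0\in\cN$, however large, gives a global solution if $u_0=\lambda v_0+w_0$ with $w_0\in Z^s$ and $\lambda$ large enough.
\end{rem}

We do not treat the Helmholtz coupling on the line. The Poisson cases missing from Theorem \ref{t:main} are true exceptions, as an argument in the spirit of \cite{MP} shows.

\begin{prop}\label{p:blow}
Let $\mu=0$, $k<0$, $d\in\{1,2\}$ and $u_0(x)=v_0(x)=x$. If $\vr_0\not\equiv0$ is radial and compactly supported, then $(EP)$ has no regular solution on $\R_+$.
\end{prop}

We turn to the behaviour for large time, first when $d\geq3$.

\begin{thm}\label{t:decay}
Let $d\geq3$ and $\beta:=\min(1,d\theta)$. Set $\iota:=1$ if $d=3$ and $\gamma\geq5/3$, and $\iota:=0$ otherwise. The solutions of Theorem \ref{t:main} satisfy, for $1\leq\sigma\leq s$,
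\begin{gather*}
\|(\rho,u-v)(t)\|_{L^\infty}+(1+t)^{\sigma-\frac d2}\|(\rho,u-v)(t)\|_{\dot H^\sigma}\lesssim\ep\,(1+t)^{-\beta}\log^\iota(e+t),\\
|k|\,\|\vr(t)\|_{\dot H^{\sigma-1}}\lesssim\ep\,(1+t)^{1-\sigma-\frac d2}.
\end{gather*}
If $\iota=1$, $\mu=0$ and $\vr_0\not\equiv0$, the logarithm cannot be removed.
\end{thm}

In the plane, the limiting profile depends on the data only through the mass.

\begin{thm}\label{t:disc}
Let $d=2$, $\mu=0$ and $k>0$. Consider a solution given by Theorem \ref{t:main}, with mass $M:=\int\vr_0\,dx>0$. Then
$$\|(1+t)Du(t)-\Id\|_{L^\infty}\lesssim\bigl(\log(e+t)\bigr)^{-2/3}.$$
Moreover, with $L(t):=t\sqrt{\log t}$, we have $L(t)^2\|\vr(t)\|_{L^\infty}\to1/k$ as $t\to\infty$, and
$$L(t)^2\,\vr\bigl(t,L(t)\,\cdot\,\bigr)\longrightarrow\frac1k\,\mathbf 1_{B(0,\sqrt{kM/\pi})}\quad\hbox{in }L^p(\R^2),\quad1\leq p<\infty.$$
\end{thm}

In particular $\|D(u-v)\|_{L^\infty}$ is not integrable in time, since otherwise $\|\vr(t)\|_{L^\infty}$ would be comparable to $t^{-2}$. Thus the decay estimates on which \cite{BDDN,CJL} rest have no analogue here. The mechanism also differs from that of Guo \cite{Gu} and of its planar counterparts \cite{IP,LW}, which use the Klein--Gordon dispersion about a positive constant density.
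\medbreak
Let us describe the strategy. Condition \eqref{eq:old} comes from estimating $\vr$ as a power of $\rho$. We instead keep both as unknowns and propagate $\vr\in H^{s-1}$ by the continuity equation, as is customary for pressureless flows. This is enough if $d\geq3$.

For the planar Poisson coupling we work in the time $\tau=\log(1+t)$. The rescaled system is then a damped, second order version of the Newtonian spreading equation, for which convergence to a disc was proved by Bertozzi, Laurent and L\'eger \cite{BLL}. The rescaled density decays only like $1/\tau$, and the gradient of the force exceeds it by the logarithm of a H\"older norm. As for planar incompressible flows, this leads to a double exponential bound, here in the variable $\log\tau$, whose rate is set by the constant in the logarithmic inequality (see Zlato\v s \cite{Zl} for the optimal rate in the incompressible setting). For nonnegative densities that constant is $1/\pi$. Because $1/\pi<1/3$, we can bound the rescaled velocity gradient by $\tau^{-2/3}$. Its square is then integrable, and this in turn gives the decay $1/\tau$ of the density with the sharp constant.

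\section{Decay estimates in self-similar variables}\label{s:est}

Throughout this section $(\vr,u)$ is a regular solution on a compact time interval, and $\ep\leq1$. No constant depends on the length of the interval.

\subsection{The rescaled system}

Let $m:=s-1>d/2$, $b:=d\theta$ and $\beta:=\min(1,b)$. In the spirit of \cite{S,PHJ}, we set
$$\tau:=\log(1+t),\quad y:=\frac x{1+t},\quad v=y+V,\quad u=y+W,\quad|k|\vr=e^{-d\tau}n.$$
We regard $n,\rho,V,W$ and $w:=W-V=u-v$ as functions of $(\tau,y)\in[0,T]\times\R^d$, and write $\cD:=\pa_\tau+W\cdot\nabla$. Since $\pa_t+u\cdot\nabla_x=e^{-\tau}\cD$ and $\pa_\tau V+V\cdot\nabla V+V=0$, System $(EP)$ becomes
$$
\left\{\begin{array}{l}
\cD n+n\dv W=0,\\[.5ex]
\cD\rho+b\rho+\theta\rho\dv W=0,\\[.5ex]
\cD w+w+w\cdot\nabla V+\theta\rho\nabla\rho=\cF n,
\end{array}\right.\leqno(RS)
$$
where $\cF n:=\sgn(k)\,e^{(2-d)\tau}\nabla(\Delta-\mu^2e^{2\tau})^{-1}n$. Proposition \ref{p:Burgers} gives
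\begin{equation}\label{eq:V}
\|DV\|_{L^\infty}+\|D^2V\|_{H^m}\lesssim e^{-\tau}.
\end{equation}
We also have
\begin{equation}\label{eq:F}
\|\cF n\|_{Z^s}\lesssim e^{(2-d)\tau}\|n\|_{\cN}.
\end{equation}
Indeed, the symbol of $D\nabla(\Delta-\mu^2e^{2\tau})^{-1}$ is bounded by $1$. The kernel of $\nabla(\Delta-\mu^2e^{2\tau})^{-1}$ is bounded in $L^1$ if $\mu>0$, while $\cK\in L^1+L^2$ if $d\geq3$ and $\cK\in L^1+L^\infty$ if $d\leq2$.

Let $Y(\tau,\zeta)$ be the flow of $W$. It pushes $n_0:=n(0)$ forward to $n(\tau)$, so that $\|n\|_{L^1}$ is conserved, and it satisfies
\begin{equation}\label{eq:Y}
\pa_\tau^2Y+\pa_\tau Y=(\cF n-\theta\rho\nabla\rho)(\tau,Y).
\end{equation}

\subsection{Sobolev estimates for System $(RS)$}\label{ss:sob}

We endow $H^m$ with the dyadic Hilbert norm defined in the Appendix. Let $U:=(\rho,w)$ and
\begin{gather*}
X:=\|U\|_*:=\|\rho\|_{H^m}+\|DU\|_{H^m}+\|w\|_{L^\infty},\\
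N:=\|n\|_{\cN},\qquad a:=\|\rho\|_{W^{1,\infty}}+\|Dw\|_{L^\infty}.
\end{gather*}
Then $a\lesssim X$, $\|n\|_{L^\infty}\lesssim N$ and $X(0)+N(0)\lesssim\ep$.

\begin{prop}\label{p:energy}
For any $d\geq1$, the functions $X$ and $N$ are Lipschitz and satisfy, almost everywhere,
\begin{align}
X'+\beta X&\leq C(e^{-\tau}+a)X+Ce^{(2-d)\tau}N,\label{eq:X}\\
N'&\leq C(e^{-\tau}+a)N+C\|n\|_{L^\infty}X.\label{eq:N}
\end{align}
\end{prop}

\begin{proof}
Let $(e_0,\dots,e_d)$ be the canonical basis of $\R^{1+d}$, and set
$$\cA_i(U):=(V^i+w^i)\Id+\theta\rho\,(e_0\otimes e_i+e_i\otimes e_0).$$
The last two equations of $(RS)$ read
\begin{equation}\label{eq:U}
\pa_\tau U+\sum_i\cA_i(U)\pa_iU+(b\rho,w)+(\theta\rho\dv V,w\cdot\nabla V)=(0,\cF n).
\end{equation}
With the high frequency seminorm $\|\cdot\|^h_m$ of the Appendix, \eqref{eq:V} and \eqref{eq:h} give
$$\|(D\cA,DW)\|_{L^\infty}\lesssim e^{-\tau}+a\andf\|(D\cA,DW)\|_m^h\lesssim e^{-\tau}+X.$$
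The product estimate \eqref{eq:prod} thus yields
\begin{gather*}
\|\pa_l\cA_i\,\pa_iU\|_{H^m}+\|\rho\dv W\|_{H^m}\lesssim(e^{-\tau}+a)X,\\
\|D(\rho\dv V,w\cdot\nabla V)\|_{H^m}\lesssim e^{-\tau}X,\\
\|n\dv W\|_{H^m}\lesssim(e^{-\tau}+a)N+\|n\|_{L^\infty}X.
\end{gather*}
Apply Lemma \ref{l:lin}(i) to the system for $DU$ obtained by differentiating \eqref{eq:U}, and to the transport equation for $\rho$. Bound $\|w\|_{L^\infty}$ by integrating the last equation of $(RS)$ along the flow. Adding the three inequalities and using \eqref{eq:F} gives \eqref{eq:X}. Lemma \ref{l:lin}(i) for $n$ and the conservation of $\|n\|_{L^1}$ give \eqref{eq:N}.
\end{proof}

\subsubsection*{Dimension $d\geq3$}
As long as $\int_0^\tau X\leq1$, Inequality \eqref{eq:N} gives $N\lesssim\ep$, and then \eqref{eq:X} gives
$$X(\tau)\lesssim\ep e^{-\beta\tau}\Bigl(1+\int_0^\tau e^{(\beta+2-d)\tau'}d\tau'\Bigr).$$
We have $\beta\leq d-2$, with equality exactly when $\iota=1$. Hence
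\begin{equation}\label{eq:d3}
X(\tau)\lesssim\ep(1+\tau)^\iota e^{-\beta\tau}\andf N(\tau)\lesssim\ep.
\end{equation}
For small $\ep$ this implies $\int_0^\tau X\leq1/2$. By continuity, \eqref{eq:d3} holds on $[0,T]$.

\subsubsection*{Dimension two: slow growth of the highest norms}
If $d=2$, the last term of \eqref{eq:X} has no decaying factor. We shall only show that $X$ and $N$ grow slowly under the bootstrap assumption
\begin{equation}\label{eq:boot1}
a+\|n\|_{L^\infty}\leq\delta.
\end{equation}
Fix $s'\in(2,s)$ and set $c_1:=(1-s'/s)b/4$.

\begin{lem}\label{l:slow}
Let $d=2$ and $0<\eta\leq c_1$. If $\delta$ is small enough in terms of $\eta$, then, as long as \eqref{eq:boot1} holds,
\begin{equation}\label{eq:slow}
X+N\leq C_\delta\ep e^{\eta\tau},\quad\|\rho\|_{L^2\cap L^\infty}\leq C\ep e^{-b\tau/2},\quad\|\rho\|_{H^{s'}}\leq C_\delta\ep e^{-c_1\tau}.
\end{equation}
\end{lem}

\begin{proof}
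By \eqref{eq:X} and \eqref{eq:N},
$$(N+\sqrt\delta X)'\leq C(e^{-\tau}+\sqrt\delta)(N+\sqrt\delta X),$$
which gives the first bound if $C\sqrt\delta\leq\eta$. The second follows from the equation for $\rho$, because $|\dv W|\leq Ce^{-\tau}+2\delta$. The third is obtained by interpolation between $L^2$ and $H^s$.
\end{proof}

In each of the two planar cases, $\eta$ and then $\delta$ will be fixed in terms of $\gamma,s,\mu,v_0$, so we drop the index of $C_\delta$. Both cases use the equation
\begin{equation}\label{eq:Dw}
\cD Dw+Dw+(Dw)^2=D\cF n-\theta D(\rho\nabla\rho)-\cR,
\end{equation}
where $\cR:=Dw\,DV+D(w\cdot\nabla V)$ satisfies $\|\cR\|_{H^m}\lesssim e^{-\tau}X$.

\subsubsection*{Helmholtz coupling in the plane}
Let $c_2:=\min(c_1,1/4)$ and $\eta:=(1-1/m)c_2/2$. Since $m>1$, we have
$$\|D\cF n\|_{L^2}\leq(2\mu)^{-1}e^{-\tau}\|\nabla n\|_{L^2}\lesssim e^{-\tau}N.$$
Under \eqref{eq:boot1} with $\delta$ small, the $L^2$ estimate for \eqref{eq:Dw} therefore reads
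$$\frac d{d\tau}\|Dw\|_{L^2}+\Bigl(\frac12-Ce^{-\tau}\Bigr)\|Dw\|_{L^2}\lesssim e^{-\tau}(X+N)+\|\rho\|_{H^2}^2\lesssim\ep e^{-c_2\tau}.$$
Thus $\|Dw\|_{L^2}\lesssim\ep e^{-c_2\tau}$, and
$$\|Dw\|_{L^\infty}\lesssim\|Dw\|_{L^2}^{1-1/m}X^{1/m}\lesssim\ep e^{-\eta\tau}.$$
The continuity equation now gives $\|n\|_{L^\infty}\lesssim\ep$. Together with \eqref{eq:slow}, we get $a+\|n\|_{L^\infty}\lesssim\ep$. For small $\ep$ this improves \eqref{eq:boot1}, which consequently holds on $[0,T]$.

\subsection{Repulsive Poisson coupling in the plane}\label{ss:plane}

Here $d=2$, $\mu=0$ and $k>0$, so that
$$P:=D\cF n=D\nabla\Delta^{-1}n\quad\hbox{satisfies}\quad\Tr P=n\geq0.$$
We want to integrate \eqref{eq:Dw} along the flow, but the pressure term loses a derivative. Since that term decays exponentially, we mollify at a scale that shrinks at a slower exponential rate. Fix $\alpha$ with $0<2\alpha<\min(1,s-2)$, so that $H^m\hookrightarrow C^{2\alpha}$, and set
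$$\ell(\tau):=e^{-b\tau/8},\qquad c:=\min\Bigl(\frac{\alpha b}{16},\frac12\Bigr),\qquad\eta:=\min\Bigl(c_1,\frac c2\Bigr).$$
Fix $\delta$ according to Lemma \ref{l:slow}. Let $\omega\in\cC_c^\infty(B(0,1))$ have integral $1$, let $J$ be the convolution with $\omega_\ell:=\ell^{-2}\omega(\cdot/\ell)$, and define
$$B:=JDw\andf g:=\Tr B.$$

\begin{lem}\label{l:moll}
As long as \eqref{eq:boot1} holds, we have
\begin{equation}\label{eq:B}
\cD B+B+B^2=P+\cE_1,\qquad\cD n+n(g+\cE_2)=0,
\end{equation}
with
\begin{equation}\label{eq:err}
\|\cE_1\|_{C^\alpha}+\|Dw-B\|_{C^\alpha}\lesssim\ep e^{-c\tau},\qquad\|\cE_2\|_{C^\alpha}\lesssim e^{-c\tau}.
\end{equation}
\end{lem}

\begin{proof}
We claim that, for $f\in C^{2\alpha}$,
\begin{equation}\label{eq:J}
\|Jf-f\|_{C^\alpha}+\|(\pa_\tau J)f\|_{C^\alpha}+\|[W\cdot\nabla,J]f\|_{C^\alpha}\lesssim\ell^\alpha\|f\|_{C^{2\alpha}}.
\end{equation}
For the first term this is classical. The other two operators have kernels $\pa_\tau\omega_\ell(y-y')$ and
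$$\bigl(W(y)-W(y')\bigr)\cdot\nabla\omega_\ell(y-y')+\omega_\ell(y-y')\dv W(y').$$
Both kernels are supported in $|y-y'|\leq\ell$ and have zero integral in $y'$. As $DW$ is bounded, they are $O(\ell^{-2})$ and their gradients in $y$ are $O(\ell^{-3})$. The image of $f$ is therefore $O(\ell^{2\alpha}[f]_{2\alpha})$, and its gradient is $O(\ell^{2\alpha-1}[f]_{2\alpha})$. Interpolation gives \eqref{eq:J}.

Applying $J$ to \eqref{eq:Dw}, we find the first equation of \eqref{eq:B} with
\begin{multline*}
\cE_1=(\pa_\tau J)Dw+[W\cdot\nabla,J]Dw+\bigl(B^2-J((Dw)^2)\bigr)+(JP-P)\\
-J\cR-\theta JD(\rho\nabla\rho).
\end{multline*}
By \eqref{eq:slow}, $\|(Dw,P)\|_{C^{2\alpha}}\lesssim\ep e^{\eta\tau}$. So \eqref{eq:J} bounds the first four terms, as well as $Dw-B$, by $C\ep\ell^\alpha e^{2\eta\tau}\leq C\ep e^{-c\tau}$ in $C^\alpha$. Next, $\|J\cR\|_{C^\alpha}\lesssim\ep e^{(\eta-1)\tau}$ and
$$\|JD(\rho\nabla\rho)\|_{C^\alpha}\lesssim\ell^{-2}\|\rho\|_{L^\infty}\|\nabla\rho\|_{L^\infty}\lesssim\ep e^{-b\tau/4}.$$
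Finally $\cE_2=\dv V+\Tr(Dw-B)$, which is bounded by means of \eqref{eq:V}.
\end{proof}

\begin{prop}\label{p:plane}
There exists $\tau_0=\tau_0(\gamma,s,v_0)\geq4$ with the following property. If $\ep\leq\tau_0^{-2}$, then \eqref{eq:boot1} holds on $[0,T]$ and, with $\bt:=\tau+\tau_0$,
\begin{align}
\|B(\tau)\|_{L^\infty}&\leq\bt^{-2/3},\label{eq:boot2}\\
\|n(\tau)\|_{L^\infty}&\leq\bt^{-1}\bigl(1+C\bt^{-1/3}\bigr).\label{eq:nsharp}
\end{align}
\end{prop}

\begin{proof}
In this proof the constants do not depend on $\tau_0$, which will be taken large. Inequalities \eqref{eq:boot1} and \eqref{eq:boot2} are then strict at $\tau=0$. We assume that they hold on some interval starting at $0$. It suffices to show that they are strict there, and that they imply \eqref{eq:nsharp}.

Note that $\ep e^{-c\tau}\lesssim\bt^{-2}$. Also, $(\tau+\tau_0)/(\tau'+\tau_0)\leq e^{(\tau-\tau')/\tau_0}$ for $0\leq\tau'\leq\tau$, whence
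\begin{equation}\label{eq:conv}
\int_0^\tau e^{\tau'-\tau}(\tau'+\tau_0)^{-p}\,d\tau'\leq\frac{\bt^{-p}}{1-1/\tau_0},\qquad0<p\leq1.
\end{equation}

\smallbreak\noindent\emph{Step 1: The density.}
The trace of the first equation of \eqref{eq:B} is
\begin{equation}\label{eq:g}
\cD g+g=n-\Tr(B^2)+\Tr\cE_1,
\end{equation}
and $|g|\leq2\bt^{-2/3}\leq1/2$. Along a trajectory, $n$ is either identically zero or positive. In the second case we set $q:=(1+g)/n$, an analogue of the ratio used in one dimension in \cite{ELT}. From \eqref{eq:B} and \eqref{eq:g},
$$\cD q=1+\Bigl(\frac{g^2-\Tr(B^2)+\Tr\cE_1}{1+g}+\cE_2\Bigr)q\geq1-h(\tau)q,$$
where $h(\tau):=C(\bt^{-4/3}+e^{-c\tau})$. We have $q(0)\geq1/(C\ep)$ and $\int_\tau^\infty h\lesssim\bt^{-1/3}+e^{-c\tau}$. Using $e^{-r}\geq1-r$, we get
\begin{align*}
q(\tau)&\geq q(0)e^{-\int_0^\infty h}+\int_0^\tau\Bigl(1-\int_{\tau'}^\infty h\Bigr)d\tau'\\
&\geq\frac{\tau_0^2}C+\tau-C\bt^{2/3}\geq\bt-C\bt^{2/3}.
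\end{align*}
This proves \eqref{eq:nsharp}. The right-hand side of \eqref{eq:g} is now $O(\bt^{-1})$ and $|g(0)|\lesssim\ep$, so \eqref{eq:conv} gives
\begin{equation}\label{eq:gbound}
\|g(\tau)\|_{L^\infty}\lesssim\bt^{-1}.
\end{equation}

\smallbreak\noindent\emph{Step 2: The H\"older seminorms.}
By \eqref{eq:V}, \eqref{eq:err} and \eqref{eq:boot2},
$$\Gamma(\tau):=\int_0^\tau\|DW\|_{L^\infty}\,d\tau'\leq3\bt^{1/3}+C.$$
The distance between two trajectories at time $\tau'\leq\tau$ is at most $e^{\Gamma(\tau)-\Gamma(\tau')}$ times their distance at time $\tau$. Hence, for $\nu\in\{0,1\}$,
\begin{equation}\label{eq:holder}
e^{-\alpha\Gamma(\tau)}[f(\tau)]_\alpha\leq[f(0)]_\alpha+\int_0^\tau e^{\nu(\tau'-\tau)}e^{-\alpha\Gamma(\tau')}[(\cD f+\nu f)(\tau')]_\alpha\,d\tau'.
\end{equation}
Define
$$Q(\tau):=1+\sup_{[0,\tau]}e^{-\alpha\Gamma}[n]_\alpha\andf H(\tau):=\sup_{[0,\tau]}e^{-\alpha\Gamma}[B]_\alpha.$$
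Smooth homogeneous multipliers of degree zero act on homogeneous H\"older spaces (see \cite[Chap.~2]{BCD}), so $[P]_\alpha\lesssim[n]_\alpha$. Moreover $[B^2]_\alpha\leq2\tau_0^{-2/3}[B]_\alpha$. Thus \eqref{eq:holder} with $f=B$ and $\nu=1$ gives $H\leq2\tau_0^{-2/3}H+CQ$, that is, $H\lesssim Q$. With \eqref{eq:nsharp} and \eqref{eq:gbound}, it follows that
$$e^{-\alpha\Gamma}[n(g+\cE_2)]_\alpha\lesssim(\bt^{-1}+e^{-c\tau})Q.$$
Now \eqref{eq:holder} with $f=n$ and $\nu=0$, and Gronwall's lemma, give $Q\lesssim\bt^{C_1}$ for some constant $C_1>0$. Therefore
\begin{equation}\label{eq:nholder}
[n(\tau)]_\alpha\lesssim\bt^{C_1}\exp\bigl(3\alpha\bt^{1/3}\bigr).
\end{equation}

\smallbreak\noindent\emph{Step 3: The gradient of the force.}
Apply Lemma \ref{l:log} with
$$r_1=\bt^{-(C_1+1)/\alpha}\exp\bigl(-3\bt^{1/3}\bigr)\andf r_2=\bt^{1/2}.$$
By \eqref{eq:nsharp}, \eqref{eq:nholder} and $\|n\|_{L^1}\leq1$,
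$$\|P\|_{L^\infty}\leq\frac{1+C\bt^{-1/3}}{\pi\bt}\bigl(3\bt^{1/3}+C\log\bt\bigr)+\frac C{\bt}\leq\Bigl(\frac3\pi+C\tau_0^{-1/4}\Bigr)\bt^{-2/3}.$$

\smallbreak\noindent\emph{Step 4: Closing the estimates.}
We have $\|B^2\|_{L^\infty}+\|\cE_1\|_{L^\infty}\lesssim\bt^{-4/3}$ and $e^{-\tau}\|B(0)\|_{L^\infty}\lesssim\bt^{-2}$. Integrating \eqref{eq:B} along the flow and using \eqref{eq:conv}, we obtain
$$\|B(\tau)\|_{L^\infty}\leq\Bigl(\frac3\pi+C\tau_0^{-1/4}\Bigr)\bt^{-2/3}.$$
Since $3<\pi$, Inequality \eqref{eq:boot2} is strict for large $\tau_0$. Finally, \eqref{eq:slow}, \eqref{eq:err}, \eqref{eq:boot2} and \eqref{eq:nsharp} give $a+\|n\|_{L^\infty}\lesssim\tau_0^{-2/3}$, so \eqref{eq:boot1} is strict too.
\end{proof}

\subsection{Repulsive Poisson coupling on the line}\label{ss:line}

For $d=1$, $\mu=0$ and $k>0$, we return to the variables $(t,x)$ and use Riemann invariants, following Tadmor and Wei \cite{TW}. Hypothesis $\mathbf{(H0)}$ means that $\inf v_0'>0$. Hence, for small $\ep$, the functions $p_\pm:=\pa_x(u\pm\rho)$ are nonnegative at $t=0$. We have
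$$\bigl(\pa_t+(u\pm\theta\rho)\pa_x\bigr)(u\pm\rho)=k\,\cK*\vr.$$
Integrate along the flow $x_\pm(t,\zeta)$ of $u\pm\theta\rho$, then differentiate in $\zeta$:
$$p_\pm(t,x_\pm)\,\pa_\zeta x_\pm=p_\pm(0,\zeta)+k\int_0^t\vr(t',x_\pm)\,\pa_\zeta x_\pm\,dt'.$$
It follows that $p_\pm\geq0$. So $\pa_xu\geq0$, and $\|\vr(t)\|_{L^\infty}\leq\|\vr_0\|_{L^\infty}$. The same identity shows that, along $x_\pm$,
$$\frac{dp_\pm}{dt}=k\vr-\frac12\bigl((1+\theta)p_\pm+(1-\theta)p_\mp\bigr)p_\pm.$$
Let $p^*$ be the supremum of $p_+$ and $p_-$ on $[0,t]\times\R$, and let $\vartheta:=|1-\theta|/(1+\theta)<1$. Wherever $p_\pm\geq\vartheta p^*$, we have $dp_\pm/dt\leq k\|\vr_0\|_{L^\infty}$. Consequently
$$p^*\leq\vartheta p^*+\max_\pm\|p_\pm(0)\|_{L^\infty}+kt\|\vr_0\|_{L^\infty}.$$
This bounds $p^*$, and thus $a$, on bounded time intervals in terms of the data.

\section{Proving Theorem \ref{t:main}}\label{s:exist}

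The local theories quoted in the introduction do not cover our range of parameters, so we give the construction. It is carried out on $(RS)$, with $n$ and $\rho$ treated as independent unknowns.

\subsection{Existence}

Let $U_0:=(\rho_0,u_0-v_0)$ and $R_0:=2\|U_0\|_*+1$. Let $\mathcal B$ be the set of continuous functions $\bar U=(\bar\rho,\bar w)$ on $[0,T]\times\R^d$ with $\sup_\tau\|\bar U\|_*\leq R_0$. In Steps 1 to 3, no smallness is needed, and constants may depend on $R_0$, on $\|n_0\|_{\cN}$ and on an upper bound for $T$.

\subsubsection*{Step 1: A linear problem}
Given $\bar U\in\mathcal B$, set $\bar W:=V+\bar w$ and consider
\begin{equation}\label{eq:linear}
\left\{\begin{array}{l}
\pa_\tau n+\dv(n\bar W)=0,\\[.5ex]
\pa_\tau U+\sum_i\cA_i(\bar U)\pa_iU+(b\rho+\theta\rho\dv V,\,w+w\cdot\nabla V)=(0,\cF n),
\end{array}\right.
\end{equation}
with data $(n_0,U_0)$. By \eqref{eq:V} and \eqref{eq:prod}, the terms of order zero are bounded operators on $H^m$ and on $H^s\times Z^s$, respectively. They may thus be treated as sources, by Picard iteration.

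Lemma \ref{l:lin}(ii) then provides $n\in\cC([0,T];H^m)$. It is the push-forward of $n_0$ by the flow of $\bar W$. Hence $n\geq0$, $n\in\cC([0,T];\cN)$ and $\|n\|_{\cN}\leq C$.

For the second equation, with a source in $L^\infty(0,T;H^s\times Z^s)$, Lemma \ref{l:lin}(iii) provides a solution with $DU\in L^\infty(0,T;H^m)$. Each component of $U$ solves a transport equation with velocity $\bar W$, in which the coupling terms $\theta\bar\rho\dv w$ and $\theta\bar\rho\nabla\rho$ belong to $L^\infty(0,T;H^m)$. So $w$ is bounded and $\rho\in L^\infty(0,T;H^m)$. The estimates in the proof of Proposition \ref{p:energy} now apply, and the solution of \eqref{eq:linear} satisfies
$$\|U(\tau)\|_*\leq e^{C\tau}(\|U_0\|_*+C\tau).$$
For small $T$, the map $\Phi:\bar U\mapsto U$ therefore sends $\mathcal B$ into itself.

\subsubsection*{Step 2: Stability in $L^2$}
Let $(n_1,U_1)$ and $(n_2,U_2)$ solve \eqref{eq:linear} with coefficients $\bar U_1$ and $\bar U_2$ and the same data. We compare the densities in $\dot H^{-1}$, in the spirit of Loeper \cite{Lo}. Fix $\tau$ and $\varphi\in\cC_c^\infty(\R^d)$. Let $\psi$ be the function transported by $\bar W_1$ with $\psi(\tau)=\varphi$. Then $\|\nabla\psi(\tau')\|_{L^2}\leq C\|\nabla\varphi\|_{L^2}$, and
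$$\int(n_2-n_1)(\tau)\,\varphi\,dy=\int_0^\tau\!\!\int n_2\,(\bar w_2-\bar w_1)\cdot\nabla\psi\,dy\,d\tau'.$$
This bounds $n_2-n_1$ in $\dot H^{-1}$, whence
\begin{equation}\label{eq:dF}
\|\cF(n_2-n_1)(\tau)\|_{L^2}\leq C\int_0^\tau\|n_2(\bar w_2-\bar w_1)\|_{L^2}\,d\tau'.
\end{equation}
If $\mu=0$ and $d\leq2$, we have identified here $\cK*(n_2-n_1)$ with the $L^2$ function defined by the Fourier multiplier $\nabla\Delta^{-1}$. This is legitimate: the two have the same gradient, and the former tends to zero at infinity because $n_2-n_1\in L^1\cap L^\infty$ has zero integral.

The right-hand side of \eqref{eq:dF} is finite, since $n_2\in L^\infty(0,T;L^2)$ and the $\bar w_i$ are bounded. The difference $U_2-U_1$ vanishes initially and solves the second equation of \eqref{eq:linear} with coefficient $\bar U_1$ and source
$$\bigl(0,\cF(n_2-n_1)\bigr)-\sum_i\bigl(\cA_i(\bar U_2)-\cA_i(\bar U_1)\bigr)\pa_iU_2.$$
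This source and $D(U_2-U_1)$ both belong to $L^\infty(0,T;L^2)$. Integrating along the flow of $\bar W_1$, we deduce that
\begin{equation}\label{eq:dUL2}
U_2-U_1\in L^\infty(0,T;L^2),
\end{equation}
whether or not $\bar U_2-\bar U_1$ lies in that space. The $L^2$ energy estimate and \eqref{eq:dF} then give
\begin{equation}\label{eq:dU}
\|(U_2-U_1)(\tau)\|_{L^2}\leq C\int_0^\tau\|\bar U_2-\bar U_1\|_{L^2}\,d\tau'.
\end{equation}

\subsubsection*{Step 3: Convergence and time continuity}
Let $U^0:=U_0$ and $U^{j+1}:=\Phi(U^j)$. By \eqref{eq:dUL2} and \eqref{eq:dU}, $(U^j-U^1)_{j\geq1}$ is a Cauchy sequence in $L^\infty(0,T;L^2)$. Since the gradients are bounded, $U^j$ converges uniformly to some $U$, which lies in $\mathcal B$ by weak compactness. Applying \eqref{eq:dU} to $U^j$ and $U$ shows that $\Phi(U)=U$. We have thus solved $(RS)$.

By Lemma \ref{l:lin}(i), $\rho$ and $DU$ belong to $\cC([0,T];H^m)$. The functions $\rho$ and $(e^{-d\tau}n)^\theta$ satisfy the same linear ODE along the flow, so Makino's relation between $\rho$ and $\vr$ persists. This gives a regular solution of $(EP)$.

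\subsubsection*{Step 4: Global existence}
The construction may be started at any time $\tau_1$, with a lifespan that is bounded below as long as $\tau_1$, $X(\tau_1)$ and $N(\tau_1)$ stay bounded. Suppose that a maximal solution has finite lifespan $T^*$. Under \eqref{eq:small}, Section \ref{s:est} shows that $a$ is bounded on $[0,T^*)$ in each case of the theorem. Then $n$ is bounded by the continuity equation, and $X+N$ is bounded by Proposition \ref{p:energy}. So the solution extends beyond $T^*$, a contradiction.

Under the additional assumptions of the theorem, $\cF n\in L^\infty_{loc}(\R_+;L^2)$. This is clear if $\mu>0$. If $\mu=0$ and $d\geq3$, it follows from the Hardy--Littlewood--Sobolev inequality, because the continuity equation propagates $L^{2d/(d+2)}$. Then $w$ solves a transport equation with bounded coefficient of order zero, and with datum and source in $L^2$. Hence $w\in\cC(\R_+;L^2)$, and $u-v\in\cC(\R_+;H^s)$.

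\subsection{Uniqueness}

Two regular solutions with the same data solve \eqref{eq:linear} with $\bar U_i=U_i$ on any common compact interval. Step 2 uses no smallness of $T$. So $U_2-U_1\in L^\infty(0,T;L^2)$, and \eqref{eq:dU} with Gronwall's lemma gives $U_1=U_2$. Then $n_1=n_2$, and Theorem \ref{t:main} is proved. \qed

\subsection{The attractive case in low dimension}

We prove Proposition \ref{p:blow}. Suppose that a global regular solution exists. By uniqueness, it is equivariant under the orthogonal group, and its flow fixes the origin. Take a particle starting outside a centred ball containing the support of $\vr_0$. It moves on a ray, at distance $R(t)>0$ from the origin. The ball $B(0,R(t))$ contains the whole mass $M>0$, and $\rho$ vanishes at the particle. By Gauss' theorem,
$$R''=-c_0R^{1-d}\with c_0:=|k|M/|\mathbb S^{d-1}|.$$
The quantity $\frac12R'^2+c_0R$ is conserved if $d=1$, and $\frac12R'^2+c_0\log R$ is conserved if $d=2$. In both cases $R$ is bounded. But then $R''$ is bounded above by a negative constant, which contradicts $R>0$ on $\R_+$. \qed

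\section{Proving Theorems \ref{t:decay} and \ref{t:disc}}\label{s:asymp}

\subsection{Dimension $d\geq3$}

The estimates of Theorem \ref{t:decay} are \eqref{eq:d3} written in the variables $(t,x)$. Let now $d=3$, $\mu=0$, $\gamma\geq5/3$ and $n_0\not\equiv0$. Since $\|DW\|_{L^\infty}$ is integrable, the maps $Y(\tau,\cdot)$ are uniformly bi-Lipschitz. The right-hand side of \eqref{eq:Y} is $O(e^{-\tau})$, so they converge locally uniformly to a bi-Lipschitz homeomorphism $Y_\infty$. By dominated convergence,
\begin{align*}
e^\tau(\cF n)(\tau,Y(\tau,\zeta))&=\sgn(k)\int\cK\bigl(Y(\tau,\zeta)-Y(\tau,\zeta')\bigr)n_0(\zeta')\,d\zeta'\\
&\longrightarrow F_\infty(\zeta):=\sgn(k)(\cK*n_\infty)(Y_\infty(\zeta)),
\end{align*}
where $n_\infty$ is the push-forward of $n_0$ by $Y_\infty$. As $\dv(\cK*n_\infty)=n_\infty\not\equiv0$, there is $\zeta$ with $F_\infty(\zeta)\neq0$. By $(RS)$, \eqref{eq:V} and \eqref{eq:d3},
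$$\cD(e^\tau w)=e^\tau\cF n+O\bigl((1+\tau)^2e^{-\tau}\bigr).$$
Hence $\tau^{-1}e^\tau w(\tau,Y(\tau,\zeta))\to F_\infty(\zeta)$. So $\|(u-v)(t)\|_{L^\infty}$ is at least a positive multiple of $t^{-1}\log t$ for large $t$. \qed

\subsection{Convergence to the disc}

Since $(1+t)D_xu-\Id=D_yW$, the first claim of Theorem \ref{t:disc} follows from \eqref{eq:V}, \eqref{eq:err} and \eqref{eq:boot2}. Set
$$\fm:=\int n_0=kM,\qquad r_*:=\sqrt{\fm/\pi},\qquad f_\tau(z):=\tau\,n(\tau,\sqrt\tau\,z).$$
By \eqref{eq:nsharp},
\begin{equation}\label{eq:f}
f_\tau\geq0,\qquad\int f_\tau=\fm,\qquad\limsup_{\tau\to\infty}\|f_\tau\|_{L^\infty}\leq1.
\end{equation}
As $(1+t)\sqrt{\log(1+t)}\sim L(t)$, the remaining claims follow from \eqref{eq:f} once we know that $f_\tau\to f_*:=\mathbf 1_{B(0,r_*)}$ in $L^1$. Among densities of mass $\fm$ bounded by $1$, $f_*$ has the least second moment, namely $\fm^2/(2\pi)$. We show by a virial identity that $f_\tau$ attains this value in the limit. A truncation is needed because no moment of $\vr_0$ is assumed finite.

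For $R>0$, let
$$\fm_R:=\int_{|\zeta|\leq R}n_0\,d\zeta\andf I_R(\tau):=\int_{|\zeta|\leq R}|Y(\tau,\zeta)|^2n_0(\zeta)\,d\zeta.$$
Recall the elementary planar inequality
\begin{equation}\label{eq:K}
\|\cK*f\|_{L^\infty}\lesssim\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}.
\end{equation}
With \eqref{eq:nsharp} and \eqref{eq:slow}, it shows that the right-hand side of \eqref{eq:Y} is $O((1+\tau)^{-1/2})$. Thus, for $|\zeta|\leq R$,
$$|\pa_\tau Y|\leq C_Re^{-\tau}+C(1+\tau)^{-1/2}\andf|Y|\leq C_R+C(1+\tau)^{1/2},$$
where $C$ does not depend on $R$. By \eqref{eq:Y},
$$I_R''+I_R'=2\int_{|\zeta|\leq R}\Bigl(|\pa_\tau Y|^2+Y\cdot(\cK*n-\theta\rho\nabla\rho)(\tau,Y)\Bigr)n_0\,d\zeta.$$
The contributions of $|\pa_\tau Y|^2$ and of the pressure tend to zero. Split $n$ into the push-forwards of $n_0\mathbf 1_{|\zeta|\leq R}$ and $n_0\mathbf 1_{|\zeta|>R}$. By symmetrization, the first part contributes
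$$\frac1\pi\iint_{|\zeta|,|\zeta'|\leq R}\frac{Y(\zeta)\cdot(Y(\zeta)-Y(\zeta'))}{|Y(\zeta)-Y(\zeta')|^2}\,n_0(\zeta)n_0(\zeta')\,d\zeta\,d\zeta'=\frac{\fm_R^2}{2\pi}.$$
By \eqref{eq:K}, the field of the second part is at most $C(\fm-\fm_R)^{1/2}(1+\tau)^{-1/2}$. Therefore
$$\limsup_{\tau\to\infty}\frac{I_R}\tau\leq\limsup_{\tau\to\infty}I_R'\leq\limsup_{\tau\to\infty}\,(I_R''+I_R')\leq\frac{\fm^2}{2\pi}+C(\fm-\fm_R)^{1/2}.$$

Let $\Psi(z):=\min(|z|^2,2r_*^2)$. Then $\int\Psi f_\tau\leq I_R/\tau+2r_*^2(\fm-\fm_R)$. Letting $\tau\to\infty$ and then $R\to\infty$, we get
$$\limsup_{\tau\to\infty}\int\Psi f_\tau\leq\frac{\fm^2}{2\pi}=\int\Psi f_*.$$
The function $\Psi-r_*^2$ is negative in $B(0,r_*)$ and nonnegative outside, and $f_\tau$ and $f_*$ have the same mass. Hence
$$\int|\Psi-r_*^2|\,|f_\tau-f_*|\leq\int\Psi\,(f_\tau-f_*)+2r_*^2\int_{B(0,r_*)}(f_\tau-1)_+.$$
By the preceding bound and \eqref{eq:f}, the left-hand side tends to zero. The weight $|\Psi-r_*^2|$ is bounded below outside any neighbourhood of the circle $|z|=r_*$, and the $f_\tau$ are uniformly bounded. So $f_\tau\to f_*$ in $L^1$. \qed

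\section*{Appendix}

We begin with the classical logarithmic inequality, keeping track of its leading constant.

\begin{alem}\label{l:log}
Let $0<\alpha<1$ and let $n\in L^1\cap C^\alpha(\R^2)$ be nonnegative. For $0<r_1\leq r_2$,
$$\|D\nabla\Delta^{-1}n\|_{L^\infty}\leq\Bigl(\frac12+\frac1\pi\log\frac{r_2}{r_1}\Bigr)\|n\|_{L^\infty}+\frac{r_1^\alpha}\alpha[n]_\alpha+\frac{\|n\|_{L^1}}{2\pi r_2^2}.$$
\end{alem}

\begin{proof}
The matrix $P=D\nabla\Delta^{-1}n$ is symmetric, so it suffices to bound $|e\cdot Pe|$ for unit vectors $e$. If $\varphi$ is the angle between $z$ and $e$, then
$$e\cdot P(y)e=\frac{n(y)}2-\frac1{2\pi}\,{\rm p.v.}\!\int\frac{\cos2\varphi}{|z|^2}\,n(y-z)\,dz.$$
On $|z|<r_1$ we may subtract $n(y)$, which gives the term in $[n]_\alpha$. The region $|z|>r_2$ gives the last term. The positive and negative parts of $\cos2\varphi$ both have integral $2$ over $[0,2\pi]$. Since $0\leq n\leq\|n\|_{L^\infty}$, the integral of $n(y-z)\cos2\varphi$ with respect to $\varphi$ is at most $2\|n\|_{L^\infty}$ in absolute value. Integrating over $r_1\leq|z|\leq r_2$ gives the logarithm.
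\end{proof}

The next two lemmas adapt standard facts (see \cite[Chap.~2 and 4]{BCD}) to coefficients that grow linearly at infinity. Let $\chi$ be smooth and radial, with $0\leq\chi\leq1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Set $S_j:=\chi(2^{-j}D)$ for $j\in\Z$, $\Delta_0:=S_0$, and $\Delta_j:=S_j-S_{j-1}$ for $j\geq1$. For $m>0$, define
$$\|z\|_{H^m}^2:=\sum_{j\geq0}4^{jm}\|\Delta_jz\|_{L^2}^2,\qquad\bigl(\|f\|_m^h\bigr)^2:=\sum_{j\geq0}4^{jm}\|(\Id-S_{j-3})f\|_{L^2}^2.$$
The second quantity ignores the frequencies $|\xi|<1/8$. By Plancherel's theorem,
\begin{equation}\label{eq:h}
\|f\|_m^h\lesssim\min\bigl(\|f\|_{H^m},\|Df\|_{H^m}\bigr).
\end{equation}

\begin{alem}\label{l:com}
For $m>0$,
\begin{align}
\|fz\|_{H^m}&\lesssim\|f\|_{L^\infty}\|z\|_{H^m}+\|f\|_m^h\|z\|_{L^\infty},\label{eq:prod}\\
\bigl\|\bigl(2^{jm}\|[f,\Delta_j]\pa_iz\|_{L^2}\bigr)_j\bigr\|_{\ell^2}&\lesssim\|Df\|_{L^\infty}\|z\|_{H^m}+\|Df\|_m^h\|z\|_{L^\infty}.\label{eq:com}
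\end{align}
\end{alem}

\begin{proof}
Let $f_j:=(\Id-S_{j-3})f$ and $z_j:=\sum_{|j'-j|\leq2}\Delta_{j'}z$. By spectral localization, $\Delta_j(fz)=\Delta_j(S_{j-3}f\,z_j)+\Delta_j(f_jz)$, which gives \eqref{eq:prod}. Likewise,
$$[f,\Delta_j]\pa_iz=[S_{j-3}f,\Delta_j]\pa_iz_j+f_j\Delta_j\pa_iz-\Delta_j\pa_i(f_jz)+\Delta_j(z\,\pa_if_j).$$
The first term is bounded in $L^2$ by $C\|Df\|_{L^\infty}\|z_j\|_{L^2}$, by the mean value theorem in the convolution defining $\Delta_j$. The second obeys the same bound, because $\|f_j\|_{L^\infty}\lesssim2^{-j}\|Df\|_{L^\infty}$. The last two are bounded by $C\|Df_j\|_{L^2}\|z\|_{L^\infty}$, because $\|f_j\|_{L^2}\lesssim2^{-j}\|Df_j\|_{L^2}$. Summing gives \eqref{eq:com}.
\end{proof}

\begin{alem}\label{l:lin}
Let $m>d/2$. Let $\cA=(\cA_1,\dots,\cA_d)$ be symmetric matrices depending on $(\tau,y)$, such that $|\cA(\tau,0)|$, $\|D\cA(\tau)\|_{L^\infty}$ and $\|D\cA(\tau)\|_m^h$ are bounded on $[0,T]$. Set $\cL:=\pa_\tau+\sum_i\cA_i\pa_i$.
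\begin{itemize}
\item[(i)] If $z$ and $\cL z$ belong to $L^\infty(0,T;H^m)$, then $z\in\cC([0,T];H^m)$, its norm is Lipschitz in time, and
\begin{multline*}
\Bigl|\frac12\frac d{d\tau}\|z\|_{H^m}^2-(\cL z,z)_{H^m}\Bigr|\\
\lesssim\bigl(\|D\cA\|_{L^\infty}\|z\|_{H^m}+\|D\cA\|_m^h\|z\|_{L^\infty}\bigr)\|z\|_{H^m}.
\end{multline*}
\item[(ii)] If $z_0\in H^m$ and $f\in L^\infty(0,T;H^m)$, the problem $\cL z=f$, $z(0)=z_0$ has a solution in $L^\infty(0,T;H^m)$.
\item[(iii)] If $z_0\in Z^{m+1}$ and $f\in L^\infty(0,T;Z^{m+1})$, it has a locally Lipschitz solution with $Dz\in L^\infty(0,T;H^m)$.
\end{itemize}
\end{alem}

\begin{proof}
(i) We have $\cL\Delta_jz=\Delta_j\cL z+\sum_i[\cA_i,\Delta_j]\pa_iz$. Multiply by $\chi(y/R)\Delta_jz$, integrate by parts, and let $R\to\infty$. The term containing the gradient of the cut-off vanishes in the limit, since $|\cA|\,|\nabla(\chi(\cdot/R))|\lesssim\mathbf 1_{|y|\geq R}$. We obtain
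$$\frac12\frac d{d\tau}\|\Delta_jz\|_{L^2}^2=\int\Bigl(\frac12\sum_i\pa_i\cA_i\,\Delta_jz+\cL\Delta_jz\Bigr)\cdot\Delta_jz\,dy.$$
Summing with the weights $4^{jm}$ and using \eqref{eq:com} gives the inequality. Since $z$ is weakly continuous and its norm is continuous, it is continuous in $H^m$.

(ii) and (iii). Take a real Schwartz function $\psi$ with $\psi(0)=1$ and spectrum in $B(0,1)$. For $l\geq5$, set
$$\cA^l:=\psi(2^{-l}\cdot)\,S_{-5}\cA+(\Id-S_{-5})\cA.$$
Each $\cA^l$ is bounded, and $(\cA^l,D\cA^l)\to(\cA,D\cA)$ locally uniformly. Uniformly in $l$, we have $|\cA^l|\lesssim1+|y|$ and $\|D\cA^l\|_{L^\infty}\lesssim1$. Moreover $\|D\cA^l\|_m^h=\|D\cA\|_m^h$, because $\cA^l-\cA$ has its spectrum in $|\xi|<1/8$. The problem
$$\pa_\tau z^l+S_l\sum_i\cA_i^l\pa_iS_lz^l=f,\qquad z^l(0)=z_0$$
is a linear ODE in $H^m$ in case (ii), and in $Z^{m+1}$ in case (iii). As $S_l$ is self-adjoint and commutes with $\Delta_j$, the computation of (i) bounds $z^l$ in $L^\infty(0,T;H^m)$ in case (ii), uniformly in $l$. In case (iii) it bounds $Dz^l$ in that space, the extra terms $S_l(D\cA_i^l\,\pa_iS_lz^l)$ being handled by \eqref{eq:prod}. The equation then gives $|\pa_\tau z^l|\lesssim1+|y|$, so the $z^l$ are locally uniformly Lipschitz. In both cases a subsequence converges weakly to a solution.
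\end{proof}

\end{document}
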